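\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}{}[theorem]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ba}{\backslash}
\newcommand{\baba}{\ba\!\!\ba}
\newcommand{\da}{\downarrow}

\begin{document}

\title{A splitter theorem for $3$-connected polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oxley, Semple, and Whittle extended Seymour's Splitter Theorem to $3$-connected $2$-polymatroids, for minors with at least four elements. We prove a splitter theorem for all $3$-connected integer polymatroids, with no bound on the ranks of the elements and no restriction on the size of the minor. The reductions are contraction, compactified deletion, and a general form of series compression. They preserve representability over every field and, for $2$-polymatroids, they are the reductions already known. Wheels and whirls remain the only exceptions. We also prove the conjecture of Gershkoff and Oxley on connected minors of connected $k$-polymatroids.
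\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

By Tutte's Wheels-and-Whirls Theorem~\cite{wtt}, the only $3$-connected matroids from which no single element can be removed without losing $3$-connectivity are the wheels and whirls. Seymour's Splitter Theorem~\cite{pds} says that a prescribed $3$-connected minor can be kept as well. Motivated by representability problems, Oxley, Semple, and Whittle~\cite{oswww,osw} extended both results to $2$-polymatroids. Their splitter theorem assumes that every element has rank at most two and that the prescribed minor has at least four elements. This paper removes both assumptions.

A \emph{polymatroid} $M$ consists of a finite set $E$ and a non-decreasing, submodular, integer-valued function $r$ on its subsets with $r(\emptyset)=0$. It is a \emph{$k$-polymatroid} if every element has rank at most $k$. Elements of ranks $0$, $1$, and $2$ are \emph{loops}, \emph{points}, and \emph{lines}. We write $e$ for $\{e\}$, and we put
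\begin{gather*}
r(A\mid C)=r(A\cup C)-r(C),\\
\sqcap(A,B)=r(A)+r(B)-r(A\cup B),\qquad \lambda(A)=\sqcap(A,E-A).
\end{gather*}
The deletion $M\ba C$ and the contraction $M/C$ have ground set $E-C$ and rank functions $r(\cdot)$ and $r(\cdot\mid C)$. Other terminology follows~\cite{oxbook}.

Following Jowett, Mo, and Whittle~\cite{jmw}, call $M$ \emph{compact} if $r(E-e)=r(E)$, that is, $r(e)=\lambda(e)$, for all $e$. The \emph{compactification} $M^\flat$ has rank function
\[
r^\flat(A)=r(A)-\sum_{a\in A}r(a\mid E-a).
\]
It is a compact polymatroid with the same connectivity function $\lambda$ as $M$. As in~\cite{osw}, we write $M\baba C$ for $(M\ba C)^\flat$, and a \emph{c-minor} of a compact polymatroid is the result of a sequence of contractions and compactified deletions.

A polymatroid is \emph{connected} if $\lambda(A)\ge1$ for every non-empty proper subset $A$. A compact polymatroid is \emph{$3$-connected} if it is connected and has no \emph{$2$-separation}, that is, no partition $(A,B)$ with $\lambda(A)\le1$ and $|A|,|B|\ge2$. For compact polymatroids, this is the definition used in~\cite{osw}. A $2$-polymatroid with at least three elements that is $3$-connected in the sense of~\cite{osw} is automatically compact.

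One more operation is needed. For $0\le j\le r(e)$, let $M\da^j e$ be the polymatroid on $E-e$ with rank function
\[
U\mapsto\min\{r(U),\ r(U\cup e)-j\}.
\]
It is formed by adding $j$ points freely to $e$, contracting them, and deleting $e$. Thus $j=0$ gives deletion, $j=r(e)$ gives contraction, and $j=1$ gives the \emph{compression} $M\da e$ of~\cite{oswww}. For general $j$, these are the slice-projections of Guan, Jin, and K\'alm\'an~\cite{gjk}, whose connectedness was studied by Guan and Jin~\cite{gj}.

In a compact $2$-polymatroid, a \emph{prickly pair} is a set $W$ of two lines with $r(W)=3$ and $\lambda(W)=2$. It is the analogue of a series pair of edges in a graph. In~\cite{osw}, an s-minor is the result of a sequence of contractions, compactified deletions, and compressions of elements of prickly pairs, and the following is proved.

\begin{theorem}[Oxley, Semple, and Whittle]
\label{old}
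Let $N$ be a $3$-connected proper s-minor of a $3$-connected $2$-polymatroid $M$, with $|E(N)|\ge4$. Unless $M$ is a whirl or the cycle matroid of a wheel, one of these three operations turns $M$ into a $3$-connected $2$-polymatroid having an s-minor isomorphic to $N$.
\end{theorem}

This statement is false for $3$-polymatroids, as our guiding example shows.

\begin{example}
\label{guide}
Let $E_1$ and $E_2$ be disjoint sets of size $m\ge4$, and let $Q$ be the direct sum of copies of $U_{2,m}$ on $E_1$ and $E_2$. Let $M$ be the compact $3$-polymatroid on $E_1\cup E_2$ whose rank function is the sum of those of $U_{1,2m}$, $U_{2m-1,2m}$, and $Q$. Then $\lambda_M=2+\lambda_Q$ on non-empty proper sets, so $M$ is $3$-connected. So is $N=M\baba E_2$. Contracting any element makes the first summand contribute nothing to the connectivity function, and deleting any element does the same to the second. Hence a proper c-minor of $M$ that keeps two elements of each $E_i$ is not $3$-connected. Moreover, every pair of elements has connectivity four, so $M$ has nothing resembling a prickly pair.
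\end{example}

The sets $E_1$ and $E_2$ suggest what should replace prickly pairs. In a compact polymatroid $M$, call $W$ a \emph{series set} if either
\begin{itemize}
\item[(a)] $W=\{u,v\}$ and $2\le\lambda(W)\le\max\{r(u),r(v)\}$; or
\item[(b)] $|W|\ge3$ and there is an integer $s$ with $0<s<\lambda(W)$ such that $\sqcap(S,E-W)=s$ for all non-empty proper subsets $S$ of $W$.
\end{itemize}
Take $w$ in $W$, choosing an element of least rank in case (a). A \emph{series compression of $M$ on $W$} is a polymatroid
\[
(M\da^j w)^\flat,\qquad\text{where } j=r(w\mid W-w)\ \text{ or }\ j=r(w\mid E-W).
\]
In case (a), this just merges $u$ and $v$ into one element. An \emph{s-minor} of a compact polymatroid is the result of a sequence of contractions, compactified deletions, and series compressions.

We show in Section~\ref{series} that this notion is self-dual, that it preserves representability over every field, and that it agrees with the notion of~\cite{osw} for $2$-polymatroids. In Example~\ref{guide}, the only series sets are $E_1$ and $E_2$, so no bound can be put on the size of a series set. Our main result is the following.

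\begin{theorem}
\label{main}
Let $M$ be a $3$-connected compact polymatroid and let $N$ be a $3$-connected proper s-minor of $M$. Then one of the following holds.
\begin{itemize}
\item[(i)] For some $e$, the polymatroid $M/e$ is $3$-connected and has an s-minor isomorphic to $N$.
\item[(ii)] For some $e$, the polymatroid $M\baba e$ is $3$-connected and has an s-minor isomorphic to $N$.
\item[(iii)] $M$ has a series set $W$ such that some series compression of $M$ on $W$ is $3$-connected and has an s-minor isomorphic to $N$.
\item[(iv)] $r(M)\ge3$ and $M$ is a whirl or the cycle matroid of a wheel.
\end{itemize}
\end{theorem}

For $2$-polymatroids, this is Theorem~\ref{old} without the hypothesis that $|E(N)|\ge4$. With $N$ empty, it is a Wheels-and-Whirls Theorem for all polymatroids. The latter does not subsume the theorem of~\cite{oswww}, where deletions are not compactified. As in~\cite{osw}, the main theorem is derived from a result on c-minors.

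\begin{theorem}
\label{mainc}
Let $M$ be a $3$-connected compact polymatroid and let $N$ be a $3$-connected proper c-minor of $M$. Then one of the following holds.
\begin{itemize}
\item[(i)] For some $e$, the polymatroid $M/e$ or $M\baba e$ is $3$-connected and has a c-minor isomorphic to $N$.
\item[(ii)] $M$ has a series set $W$ such that every series compression of $M$ on $W$ is $3$-connected and has a c-minor isomorphic to $N$.
\item[(iii)] $r(M)\ge3$ and $M$ is a whirl or the cycle matroid of a wheel.
\end{itemize}
\end{theorem}

To handle small $N$, we need the corresponding result for connected polymatroids. For matroids, it is due to Brylawski~\cite{bry} and Seymour~\cite{sey}; for empty $N$, it follows from a theorem of Hall~\cite{hall}. Gershkoff and Oxley~\cite{go} proved it for $2$-polymatroids and conjectured it for all $k$-polymatroids. Here minors are ordinary minors, formed without compactification.

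\begin{theorem}
\label{conn}
Let $N$ be a connected proper minor of a connected polymatroid $M$. Then, for some $e$ in $E(M)-E(N)$, one of $M\ba e$ and $M/e$ is connected and has $N$ as a minor.
\end{theorem}

Our proofs use Seymour's theorem for matroids but not Theorem~\ref{old}. Sections~\ref{prelim}--\ref{series} develop the tools, and Theorem~\ref{conn} is proved in Section~\ref{connsec}. Section~\ref{strat} outlines the main argument, Section~\ref{redc} reduces Theorem~\ref{main} to Theorem~\ref{mainc}, and the last three sections prove Theorem~\ref{mainc}.

\section{Preliminaries}
\label{prelim}

Rank functions that differ by a modular function have the same compactification. Hence compactifications can be postponed, and every c-minor of a compact polymatroid $M$ has the form $(M/C\ba D)^\flat$.

The \emph{dual} $M^*$ has rank function $r^*(A)=\sum_{a\in A}r(a)+r(E-A)-r(E)$. On compact polymatroids, duality is an involution that preserves $\lambda$ and interchanges contraction with compactified deletion. Also, contractions of compact polymatroids are compact. These facts are proved in~\cite[Section~3]{jmw}.

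A set $A$ \emph{spans} $B$ if $r(B\mid A)=0$, and $A$ is \emph{skew} to $B$ if $\sqcap(A,B)=0$. If $A$ spans $x$, then $\lambda(A\cup x)\le\lambda(A)$. The function $\lambda$ is symmetric and submodular, and it does not increase on passing to a minor. An application of its submodularity is called \emph{uncrossing}.

For disjoint sets $A$, $B$, and $C$, we write $\sqcap(A,B\mid C)$ for $\sqcap_{M/C}(A,B)$. This is non-negative, is non-decreasing in $A$ and in $B$, and is unaffected by compactification. We write $\sqcap^*$ for $\sqcap_{M^*}$, so $\sqcap^*(A,B)=\sqcap(A,B\mid E-(A\cup B))$. The first and fourth parts of the next lemma will often be used without reference.

\begin{lemma}
\label{rules}
Let $A$, $B$, $C$, and $X$ be disjoint sets in a polymatroid $M$.
\begin{itemize}
\item[(i)] $\sqcap(A,B\cup X\mid C)=\sqcap(A,B\mid C)+\sqcap(A,X\mid B\cup C)$.
\item[(ii)] $\sqcap(A,B\mid C)\ge\sqcap(A,X\mid C)-\sqcap(A,X\mid B\cup C)$.
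\item[(iii)] $\sqcap(A,B\mid X\cup C)\ge\sqcap(A,X\mid B\cup C)-\sqcap(A,X\mid C)$.
\item[(iv)] If $y\notin A$, then $\lambda(A)=\lambda_{M/y}(A)+\sqcap(A,y)$.
\item[(v)] If $M$ is compact and $u\ne v$, then $\sqcap^*(u,v)=r(u\mid E-\{u,v\})$ and $\lambda_{M/v}(u)=r(u\mid v)$, while
\[
\lambda(\{u,v\})-r(v)=\lambda_{M/v}(u)-\sqcap^*(u,v)=\lambda_{M\ba v}(u)-\sqcap(u,v).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i), (iv), and (v) follow by writing out the ranks. For (ii) and (iii), use (i) to expand $\sqcap(A,B\cup X\mid C)$ in both orders.
\end{proof}

We use Seymour's theorem~\cite{pds} in the following form; see also~\cite[Chapter~12]{oxbook}. When $|E(N)|\le3$, it is a consequence of Tutte's theorem~\cite{wtt}.

\begin{theorem}
\label{seymour}
Let $M$ be a $3$-connected matroid with at least five elements that is not a whirl or the cycle matroid of a wheel. If $N$ is a $3$-connected proper minor of $M$, then some $M\ba e$ or $M/e$ is $3$-connected and has a minor isomorphic to $N$.
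\end{theorem}

\section{Connected polymatroids}
\label{connsec}

The next lemma is in the spirit of the inequality behind Bixby's Lemma~\cite{bixby}, which compares $M\ba e$ with $M/e$. Here the deleted and contracted elements are different, and so their ranks do not appear.

\begin{lemma}
\label{cross}
Let $e$ and $y$ be distinct elements of a polymatroid $M$. Let $(X,Y)$ and $(A,B)$ be partitions of $E-e$ and $E-y$, respectively, with $y\in Y$ and $e\in A$. Then
\begin{itemize}
\item[(i)] $\lambda(B\cap X)\le\lambda_{M\ba e}(X)+\lambda_{M/y}(B)$; and
\item[(ii)] $\lambda_{M/y}(B\cap Y)+\lambda_{M\ba e}(A\cap X)\le\lambda_{M\ba e}(X)+\lambda_{M/y}(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
The common right-hand side is
\[
r(X)+r(Y)+r(A\cup y)+r(B\cup y)-r(E-e)-r(E)-r(y).
\]
Part (i) follows by adding the submodular inequalities
\begin{align*}
r(X)+r(B\cup y)&\ge r(B\cap X)+r(B\cup X\cup y),\\
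r(Y)+r(A\cup y)&\ge r(A\cup Y)+r((A\cap Y)\cup y),\\
r(B\cup X\cup y)+r((A\cap Y)\cup y)&\ge r(E-e)+r(y).
\end{align*}
Part (ii) follows by adding
\begin{align*}
r(Y)+r(B\cup y)&\ge r((B\cap Y)\cup y)+r(B\cup Y),\\
r(X)+r(A\cup y)&\ge r(A\cap X)+r(A\cup X\cup y).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conn}]
Assume the theorem fails. Then every single-element deletion or contraction $M'$ of $M$ that has $N$ as a minor is disconnected. Since $N$ is connected, $E(M')$ has a non-empty proper subset $Y$ that avoids $E(N)$ and has $\lambda_{M'}(Y)=0$. Choose $M'$ and $Y$ to minimize $|Y|$. Let $e$ be the removed element and let $X=E(M')-Y$.

Take $y$ in $Y$. Let $M''$ be $M/y$ if $M'=M\ba e$, and let it be $M\ba y$ otherwise. As $\lambda_{M'}(Y)=0$, the elements of $Y$ can be removed from $M'$ in any way without affecting the result. Thus $M''$ has $N$ as a minor, so $E-y$ has a partition $(A,B)$ with $e\in A$, $B\ne\emptyset$, and $\lambda_{M''}(B)=0$. Apply Lemma~\ref{cross}(i), interchanging the roles of $e$ and $y$ if $M'=M/e$. We get $\lambda(B\cap X)=0$, so $B\subseteq Y-y$. This contradicts the choice of $Y$.
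\end{proof}

\section{Merging and $2$-separations}
\label{merge}

Let $Y$ be a non-empty set in a polymatroid $P$, and let $X=E(P)-Y$. To \emph{merge} $Y$, replace it by one element $p$, give $U$ and $U\cup p$ the ranks $r(U)$ and $r(U\cup Y)$ for all $U\subseteq X$, and compactify. We denote the result by $P\circ Y$ and label $p$ as convenient. Merging preserves the connectivity of every set that contains or avoids $Y$. When $\lambda(Y)=1$, the polymatroid $P\circ Y$ is the compactification of one part of the $2$-sum decomposition of Mat\'u\v{s}~\cite{fm} and Hall~\cite{hall}. The next lemma extends to all ranks some facts on $2$-sums from~\cite[Section~4]{osw}.

\begin{lemma}
\label{twosum}
Let $(X,Y)$ be a partition of the ground set of a compact polymatroid $P$ with $\lambda(Y)=1$.
\begin{itemize}
\item[(i)] Let $(C,D,Y')$ be a partition of $Y$ into possibly empty sets, and let $P'=P/C\ba D$. If $\lambda_{P'}(Y')=1$, then $P'\circ Y'=P\circ Y$.
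\item[(ii)] Let $S$ be a minimal subset of $Y$ with $\sqcap(X,S)=1$, and let $b\in S$. With its new element labelled $b$, the polymatroid $P\circ Y$ equals the c-minor $P/(S-b)\baba(Y-S)$.
\item[(iii)] Let $N$ be a connected c-minor of $P$ with $|E(N)|\ge2$ and $|E(N)\cap Y|\le1$. Then $N$ is a c-minor of $P\circ Y$, where the new element is labelled by the member of $E(N)\cap Y$ if there is one.
\end{itemize}
\end{lemma}

\begin{proof}
For every partition $(C,D,Y')$ of $Y$,
\begin{equation}
\label{three}
1=\sqcap(X,C)+\sqcap(X,Y'\mid C)+\sqcap(X,D\mid C\cup Y').
\end{equation}
In (i), the middle term is one, so the others are zero. Hence, for $U\subseteq X$, we have $r_{P'}(U)=r(U)$, while $r_{P'}(U\cup Y')-r(U\cup Y)$ does not depend on $U$. This proves (i), and (ii) is a special case.

For (iii), let $C$ and $D$ be the subsets of $Y$ that are contracted and deleted in forming $N$, and let $Y'=E(N)\cap Y$. If $|Y'|=1$, then (i) applies because $N$ is connected. If $Y'=\emptyset$, then, by \eqref{three}, $P/C\ba D$ is $P\ba Y$ or $P/Y$. The compactification of each of these is a c-minor of $P\circ Y$.
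\end{proof}

\begin{lemma}
\label{core}
Let $N$ be a $3$-connected c-minor of a connected compact polymatroid $P$, with $|E(N)|\ge3$. Then $E(P)$ has a partition with the following properties. Each part contains at most one element of $N$, and each part with more than one element has connectivity one. The polymatroid $K$ obtained by merging every part is $3$-connected, is isomorphic to a c-minor of $P$, and has $N$ as a c-minor when each part meeting $E(N)$ is labelled by its element of $N$.
\end{lemma}

\begin{proof}
If $P$ is $3$-connected, use singletons. Otherwise $P$ has a $2$-separation $(X,Y)$. As $N$ is $3$-connected, we may assume that $|Y\cap E(N)|\le1$. By Lemma~\ref{twosum}, we can apply induction to $P\circ Y$ and then replace its new element by $Y$.
\end{proof}

\begin{lemma}
\label{four}
Let $(Z_1,Z_2,Z_3,Z_4)$ be a partition of the ground set of a polymatroid in which each $Z_i$, as well as $Z_1\cup Z_2$ and $Z_1\cup Z_3$, has connectivity one. Then merging every $Z_i$ gives $U_{1,4}$ or $U_{3,4}$.
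\end{lemma}

\begin{proof}
The result is a four-element matroid with no loops or coloops in which two different partitions into pairs have connectivity one. Only $U_{1,4}$ and $U_{3,4}$ have this property.
\end{proof}

\section{Series compression}
\label{series}

Throughout this section, $W$ is a series set of a compact polymatroid $M$ and $X=E-W$. We let $(M\da^j w)^\flat$ be a series compression on $W$, and $r'$ the rank function of $M\da^j w$.

If $W=\{w,v\}$, then $\lambda(W)\le r(v)$, so Lemma~\ref{rules}(v) gives
\begin{equation}
\label{pair}
r(w\mid v)\le j\le r(w\mid X).
\end{equation}
Now let $|W|\ge3$, and put $h=\lambda(W)-s$, so that $h\ge1$. For distinct $u$ and $v$ in $W$, we have $\sqcap(u,X\mid v)=0=\sqcap(u,X\mid W-\{u,v\})$. By compactness, $r(u\mid W-u)=\sqcap(u,X\mid W-u)=h$. Thus, by parts (ii), (iii), and (v) of Lemma~\ref{rules},
\begin{equation}
\label{big}
\begin{aligned}
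r(u\mid W-u)&=h\le r(u\mid E-\{u,v\}),\\
r(u\mid v)&\le r(u)-s=r(u\mid X).
\end{aligned}
\end{equation}
For both kinds of series set, these inequalities give the following formulas for all $U\subseteq E-w$. If $j=r(w\mid W-w)$, then
\begin{equation}
\label{first}
r'(U)=\begin{cases}r(U\cup w)-j,&\text{if }W-w\subseteq U;\\ r(U),&\text{otherwise.}\end{cases}
\end{equation}
If $j=r(w\mid X)$, then
\begin{equation}
\label{second}
r'(U)=\begin{cases}r(U),&\text{if }U\subseteq X;\\ r(U\cup w)-j,&\text{otherwise.}\end{cases}
\end{equation}
In particular, when $|W|=2$, every series compression on $W$ is $M\circ W$.

\begin{lemma}
\label{serprops}
The following hold.
\begin{itemize}
\item[(i)] $W$ is a series set of $M^*$, and the series compressions of $M^*$ on $W$ are the duals of those of $M$.
\item[(ii)] If $|W|\ge3$ and both $U$ and $E-U$ meet $W$, then $\lambda(U)\ge2$.
\item[(iii)] If $M$ is $3$-connected, then so is every series compression of $M$.
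\end{itemize}
\end{lemma}

\begin{proof}
Condition (a) in the definition of a series set is self-dual. Under (b), we have $\sqcap^*(S,X)=\sqcap(S,X\mid W-S)=h$ for all non-empty proper subsets $S$ of $W$. So $W$ is a series set of $M^*$. Directly from the definitions, $(M\da^j w)^*=(M^*\da^{r(w)-j}w)^\flat$ and $r^*(w\mid W-w)=r(w)-r(w\mid X)$. Hence duality interchanges the two choices of $j$, and (i) holds.

For (ii), we may assume that $W$ has distinct elements $u$ and $u'$ in $U$ and an element $v$ outside $U$. By \eqref{big},
\[
\lambda(U)=\sqcap(U-u,E-U)+r(u\mid U-u)\ge\sqcap(u',v)+r(u\mid E-\{u,v\})\ge s+h\ge2.
\]

For (iii), by (i), we may assume that \eqref{first} holds. Let $(U,V)$ be a partition of $E-w$. If $W-w\subseteq U$, then the connectivity of $V$ is the same in $M\da^j w$ as in $M$. If both $U$ and $V$ meet $W$, then $|W|\ge3$, and the connectivity of $V$ in $M\da^j w$ is $\sqcap(U,V)+h\ge s+h\ge2$.
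\end{proof}

\begin{proposition}
\label{agree}
For compact $2$-polymatroids, our s-minors are the s-minors of~\cite{osw}. More precisely, a series compression of a compact $2$-polymatroid is a contraction, a compactified deletion, or the compression of an element of a prickly pair. Conversely, each compression of an element of a prickly pair is a series compression.
\end{proposition}

\begin{proof}
Suppose $W=\{w,v\}$. Then $\lambda(W)=2=r(v)$, so equality holds throughout \eqref{pair}. If $j$ is neither $0$ nor $r(w)$, then $w$ is a line, $j=1$, and $W$ is a prickly pair.

Suppose $|W|\ge3$. By \eqref{big}, $r(u)\ge s+h$ for all $u$ in $W$. Hence $s=h=j=1$ and every element of $W$ is a line. Moreover, $r(u\mid v)=1=r(u\mid E-\{u,v\})$ for all distinct $u$ and $v$ in $W$, so every pair in $W$ is prickly.

Finally, a prickly pair is a series set with $j=1$, and \eqref{first} shows that compressing one of its elements gives a compact polymatroid.
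\end{proof}

A polymatroid is \emph{representable} over a field $\mathbb F$ if there are subspaces $V_e$ of a vector space over $\mathbb F$ such that $r(U)$ is always the dimension of $V_U=\sum_{e\in U}V_e$.

\begin{proposition}
\label{rep}
For every field $\mathbb F$ and every $k$, the class of compact $\mathbb F$-representable $k$-polymatroids is closed under taking s-minors.
\end{proposition}

\begin{proof}
None of the operations increases the rank of an element. Deletion and contraction preserve representability. So does compactification, which is achieved by replacing $V_e$ by $V_e\cap V_{E-e}$ for each $e$ in turn. A pair $\{u,v\}$ is merged by taking $V_u+V_v$.

Now let $|W|\ge3$. The subspaces $V_S\cap V_X$, for non-empty proper subsets $S$ of $W$, all have dimension $s$. Comparing singletons with pairs shows that they all equal one subspace $T$. If $j=r(w\mid X)$, let $J$ be a complement of $T$ in $V_w$. Since $T\subseteq V_v$ for all $v$ in $W$, the quotient by $J$ realizes \eqref{second}.

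If $j=r(w\mid W-w)$, let $J$ be a complement of $V_w\cap V_{W-w}$ in $V_w$. Take $v$ in $W-w$ and $z$ in $J\cap V_{E-\{w,v\}}$. Write $z=x+z'$ with $x\in V_X$ and $z'\in V_{W-\{w,v\}}$. Then $x\in V_X\cap V_{W-v}=T\subseteq V_v$. Thus $z\in V_{W-w}$, so $z=0$. Hence the quotient by $J$ realizes \eqref{first}.
\end{proof}

We end this section by finding the series sets in Example~\ref{guide}. No pair is a series set. Suppose that $W$ is a proper subset of $E$ with $|W|\ge3$. Then $\sqcap(S,X)=1+\sqcap_Q(S,X)$ for all non-empty proper subsets $S$ of $W$. Thus $E_1$ and $E_2$ are series sets.

If $W$ is any other such set, then both $W$ and $X$ meet some $E_i$. When $|X\cap E_i|=1$, the function $\sqcap_Q(S,X)$ is zero on singletons and one on pairs from $W\cap E_i$. When $|X\cap E_i|\ge2$, it is one on singletons from $W\cap E_i$. Were it one on all singletons from $W$, it would be two on all pairs. So it is not constant, and $W$ is not a series set.

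\section{The strategy of the proof}
\label{strat}

After reducing to Theorem~\ref{mainc}, we take a counterexample $(M,N)$ in which $N$ is as large as possible. This choice forces every single-element removal from $M$ that keeps $N$ to be connected, and to consist of a copy of $N$ in which some points have been replaced by sets of connectivity one. We call the maximal such sets blocks.

Removing an element of a block from $M$ gives either a smaller block or strong local structure. In Section~\ref{minimal}, we use this to show that a minimal block either produces a series set or has just two elements. In Section~\ref{pairs}, we show that two-element blocks link up to form a fan, apart from one configuration that arises only when $N$ is $U_{1,3}$ or $U_{2,3}$. In both cases, $M$ turns out to be a matroid, contrary to Theorem~\ref{seymour}.

\section{The reduction to c-minors}
\label{redc}

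\begin{lemma}
\label{reduce}
If a compact polymatroid $P$ has a $3$-connected s-minor $N$, then $P$ has a $3$-connected c-minor that has an s-minor isomorphic to $N$.
\end{lemma}

\begin{proof}
We argue by induction on $|E(P)|$. The result is clear if $|E(N)|\le1$ or $P$ is $3$-connected, so assume neither holds. Let $P'$ be the result of the first operation used to form $N$. By induction, $P'$ has a $3$-connected c-minor $K$ with an s-minor isomorphic to $N$.

We may assume that $P'$ is not isomorphic to a c-minor of $P$. So $P'=(P\da^j w)^\flat$ is a series compression on some $W$. By induction, it suffices to show that $K$ is isomorphic to an s-minor of a proper c-minor of $P$.

Suppose first that $P$ is the direct sum of non-empty polymatroids $P_1$ and $P_2$. If $W$ meets both, then $|W|=2$ by Lemma~\ref{serprops}(ii). In that case, $w$ is a loop and $P'=P\baba w$; a contradiction. So we may assume that $W\subseteq E(P_1)$. Then $P'$ is the direct sum of $P_2$ and a series compression of $P_1$, and $K$ is a c-minor of one of these, as required.

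Now suppose that $P$ is connected, and let $(X_1,X_2)$ be a $2$-separation. We show that it can be chosen with $W\subseteq X_1$. If $W$ meets both sides, then $W=\{v,w\}$, where we may assume that $v\in X_1$ and $w\in X_2$. By uncrossing,
\[
\lambda(X_1\cup w)\le\lambda(X_1)+\lambda(W)-\lambda(v)\le1.
\]
So we can move $w$ to $X_1$ unless $X_2=\{w,x\}$ for some $x$. In that case, $\lambda(x)=1=\lambda(X_2)$, so $r(w\mid x)=r(w\mid X_1)$. By \eqref{pair},
\[
r(w\mid X_1)\le r(w\mid v)\le j\le r(w\mid E(P)-W)\le r(w\mid x).
\]
Equality holds throughout, so $P'=P\circ X_2$. By Lemma~\ref{twosum}(ii), this is isomorphic to a c-minor of $P$; a contradiction.

Thus we may assume that $W\subseteq X_1$. By \eqref{first} and \eqref{second}, we have $\lambda_{P'}(X_2)=1$ and $P'\circ(X_1-w)=P\circ X_1$, while $P'\circ X_2$ is a series compression of $P\circ X_2$ on $W$. One of $X_1-w$ and $X_2$ contains at most one element of $K$. By Lemma~\ref{twosum}(iii), $K$ is isomorphic to an s-minor of $P\circ X_1$ or $P\circ X_2$. Both are isomorphic to proper c-minors of $P$.
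\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{mainc}]
Let $M'$ be the result of the first operation used to form $N$ from $M$. If this operation is a series compression, then (iii) holds by Lemma~\ref{serprops}(iii). Otherwise, by Lemma~\ref{reduce}, $M'$ has a $3$-connected c-minor $K$ with an s-minor isomorphic to $N$. Now apply Theorem~\ref{mainc} to $M$ and $K$.
\end{proof}

\section{Frames and blocks}
\label{frames}

For the rest of the paper, $(M,N)$ is a counterexample to Theorem~\ref{mainc}, chosen so that, for this $M$, the size of $N$ is a maximum. We write $E$ for $E(M)$. An \emph{$N$-minor} is a c-minor isomorphic to $N$. By Lemma~\ref{serprops}(i), the pair $(M^*,N^*)$ is also such a counterexample, so we may use duality freely. The choice of $N$ gives the following.
\begin{equation}
\label{max}
\parbox{0.85\textwidth}{\emph{No $3$-connected proper c-minor of $M$ with more elements than $N$ has an $N$-minor.}}
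\end{equation}

Clearly $|E|\ge|E(N)|+2$. By repeated use of Theorem~\ref{conn}, $M$ has a connected c-minor with $|E(N)|+1$ elements that has an $N$-minor. By \eqref{max}, it is not $3$-connected, so it has at least four elements. Hence
\[
|E(N)|\ge3\quad\text{and}\quad|E|\ge5.
\]
By Theorem~\ref{seymour}, $M$ is not a matroid. We often use the fact that a non-empty set $Z$ with $\lambda(Z)\le1$ and $|E-Z|\ge2$ consists of a single point. The symbol $\dagger$ stands for $\baba$ or $/$.

\begin{lemma}
\label{frame}
Let $N_0$ be an $N$-minor of $M\dagger e$. Then $M\dagger e$ is connected, and $E-e$ has a partition $(P_n:n\in E(N_0))$ with $n\in P_n$ for all $n$ such that merging its parts gives $N_0$. In particular, $\lambda_{M\dagger e}(P_n)=\lambda_{N_0}(n)$. This number is one whenever $|P_n|>1$.
\end{lemma}

\begin{proof}
Let $P$ be any proper c-minor of $M$ having $N_0$ as a c-minor. Apply Lemma~\ref{core} to the connected component of $P$ that contains $E(N_0)$. By \eqref{max}, the resulting $K$ is $N_0$, so each part contains exactly one element of $N_0$. It remains to prove that $M\dagger e$ is connected.

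By what we have just shown, each element of $E(P)-E(N_0)$ lies in a set $A$ with $\lambda_P(A)\le1$ and $|A\cap E(N_0)|\le1$. Indeed, we can take $A$ to be a part or the complement of the component.

By duality, suppose that $E-e$ has a partition $(X,Y)$ with $\lambda_{M\ba e}(X)=0$, $E(N_0)\subseteq X$, and $Y\ne\emptyset$. Take $y$ in $Y$. Then $N_0$ is a c-minor of $M/y$, so $e$ lies in a set $A$ as above for $P=M/y$. By Lemma~\ref{cross}(i), $\lambda(X-A)\le1$. But $X-A$ contains at least two elements of $N_0$ and avoids $\{e,y\}$; a contradiction.
\end{proof}

We call such a partition a \emph{frame} of $M\dagger e$ for $N_0$.

Let $n$ be a point of $N_0$. The sets $Y$ with $\lambda_{M\dagger e}(Y)=1$ and $Y\cap E(N_0)=\{n\}$ include $P_n$. By uncrossing, they are closed under union. The largest of them is the \emph{hull} of $n$ in $M\dagger e$. If the hull $Y$ has at least two elements, then $(e,\dagger,Y)$ is a \emph{block} for $N_0$, and its \emph{size} is $|Y|$. Since $|E|\ge|E(N)|+2$, every frame has a part with at least two elements, so blocks exist.

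A block $(e',\dagger',Y')$ for $N'$ is \emph{inside} a block $(e,\dagger,Y)$ for $N_0$ if
\[
Y'\cup e'\subseteq Y\cup e\quad\text{and}\quad E(N')-Y'=E(N_0)-Y.
\]
This relation is transitive. A block is \emph{minimal} if no block inside it is smaller. Every block has a minimal block inside it, and every block inside a minimal block is minimal.

\begin{lemma}
\label{absorb}
If $(e,\dagger,Y)$ is a block and $u$ and $v$ are distinct elements of $Y$, then $\lambda_{M/v}(u)>\sqcap^*(u,v)$ and $\lambda_{M\ba v}(u)>\sqcap(u,v)$.
\end{lemma}

\begin{proof}
If not, then $\{u,v\}$ is a series set by Lemma~\ref{rules}(v). Its series compression $M\circ\{u,v\}$ is $3$-connected. Removing $e$ from this by $\dagger$ and then merging what remains of $Y$ gives $(M\dagger e)\circ Y$. By Lemma~\ref{twosum}, $M\circ\{u,v\}$ therefore has an $N$-minor; a contradiction.
\end{proof}

\section{Minimal blocks}
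\label{minimal}

The purpose of this section is to prove that minimal blocks have size two. Throughout, $(e,\baba,Y)$ is a minimal block for $N_0$, with $E(N_0)\cap Y=\{n\}$, and $X=E-(Y\cup e)$. Thus $\sqcap(X,Y)=1$. As $|X|\ge2$, we have $\lambda(X)\ge2$.

Suppose that $y\in Y$ and that $M_1=(M\baba e)\dagger y$ satisfies $\lambda_{M_1}(Y-y)=1$. When $\dagger$ is contraction, this means that $\sqcap(X,y)=0$. When $\dagger$ is deletion, it means that $\sqcap(X,Y-y)=1$. A \emph{representative} is an element $b$ of a minimal subset $S$ of $Y-y$ with $\sqcap_{M_1}(X,S)=1$. Let $N_b$ be obtained from $N_0$ by relabelling $n$ as $b$. By Lemma~\ref{twosum}, $N_b$ is a c-minor of $M_1$, and hence of $M\dagger y$.

\begin{lemma}
\label{step}
Let $Y'$ be the hull of $b$ in $M\dagger y$, taken with respect to $N_b$. Then either $Y'=\{b\}$; or $\dagger$ is deletion, $Y'=(Y-y)\cup e$, and $(y,\baba,Y')$ is a minimal block.
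\end{lemma}

\begin{proof}
In $M_1$, both $Y'-e$ and $Y-y$ have connectivity at most one. Their intersection meets $E(N_b)$ in $\{b\}$, so it has connectivity at least one. By uncrossing, their union $U$ has $\lambda_{M_1}(U)\le1$. By Lemma~\ref{twosum}(i), $\lambda_{M\ba e}(U\cup y)\le1$. As $Y$ is the hull of $n$, we deduce that $Y'\subseteq(Y-y)\cup e$.

If $|Y'|\ge2$, then $(y,\dagger,Y')$ is a block inside $(e,\baba,Y)$. So it is minimal and $Y'=(Y-y)\cup e$. Were $\dagger$ contraction, we would have $\lambda(X)=\lambda_{M/y}(X)+\sqcap(X,y)=1$; a contradiction.
\end{proof}

\begin{lemma}
\label{contract}
Suppose that $y\in Y$ and $\sqcap(X,y)=0$. Let $b$ be a representative for the contraction of $y$. Then the following hold.
\begin{itemize}
\item[(i)] $r(b\mid y)=1$ and $\sqcap^*(b,y)=0$.
\item[(ii)] There is a point $n'$ of $N_0$ in $X$ such that, with
\[
V=E(N_0)-\{n,n'\}\quad\text{and}\quad A=E-(V\cup\{y,b\}),
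\]
the set $A$ and the singletons from $V\cup b$ form a frame of $M/y$ for $N_b$. Moreover, $\lambda_{M/y}(A)=1=\lambda_{M\ba e}(A\cap X)$, and $r(v)=\lambda_{N_0}(v)$ for all $v$ in $V$.
\item[(iii)] $\sqcap(Y-\{y,b\},X\cup b\mid y)=0$. Hence $\sqcap(X,Y-b)=0$ and $\sqcap(X,\{y,b\})=1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{step}, the hull of $b$ in $M/y$ is $\{b\}$. Thus $\lambda_{M/y}(b)=1$, and (i) follows by Lemma~\ref{absorb}.

Take a frame of $M/y$ for $N_b$. The part containing $b$ is $\{b\}$. So the part $A$ containing $e$ also contains an element $n'$ of $E(N_0)\cap X$, and $\lambda_{M/y}(A)=1$. Let $B=E-(A\cup y)$. By Lemma~\ref{cross}(ii),
\[
\lambda_{M/y}(B\cap Y)+\lambda_{M\ba e}(A\cap X)\le2.
\]
Both terms are positive since $M/y$ and $M\ba e$ are connected, so both are one. Hence $B\cap Y$ lies in the hull of $b$, that is, $B\cap Y=\{b\}$. The remaining parts of the frame therefore lie in $X$. They are skew to $y$, so they have the same connectivity in $M$ as in $M/y$. As $M$ is $3$-connected, they are singletons, and (ii) follows.

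For (iii), let $M_1=M\baba e/y$ and $A_Y=Y-\{y,b\}$, and assume that $\lambda_{M_1}(A_Y)\ge1$. Uncrossing $A-e$ and $Y-y$ in $M_1$ gives $\lambda_{M_1}(A_Y)+\lambda_{M_1}(V)\le2$. Since $\lambda_{M_1}(V)\ge\lambda_{N_b}(V)\ge1$, all of these numbers are one. As $N_b$ is $3$-connected, $V=\{w\}$ for some $w$, and $w$ is a point of $M$ by (ii).

By Lemma~\ref{four}, merging the parts of $(A_Y,\{b\},A\cap X,\{w\})$ in $M_1$ gives $U_{1,4}$ or $U_{3,4}$. By Lemma~\ref{twosum}, this matroid $K$ is isomorphic to a c-minor of $M_1$ and has $N_b$ as a c-minor.

Suppose $K\cong U_{3,4}$. Then $N\cong U_{2,3}\cong K/w$, so $M/w$ has an $N$-minor. In $M/y$, the set $\{b,w\}$ has rank two and connectivity one. So $r(E-\{b,w\})=r(E)-1$, that is, $\sqcap^*(w,b)=1$. By Lemma~\ref{rules}(v), $\{b,w\}$ is a series set of $M$, and $M/w$ is a series compression on it. Thus $M/w$ is $3$-connected; a contradiction.

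Hence $K\cong U_{1,4}$ and $N\cong U_{1,3}$. In particular, $\sqcap(X,b\mid y)=1=\sqcap(X,A_Y\mid y)$. So $A_Y$ contains a representative $b'$. The set $Y-\{y,b'\}$ contains $b$, so its connectivity in $M_1$ is positive. The argument above therefore applies to $b'$ and gives $\sqcap(X,b'\mid y)=1$.

Now $\sqcap(X,\{b,b'\}\mid y)=1$, so $\sqcap(b,b'\mid y)\ge1$ by Lemma~\ref{rules}(ii). By (i), both $b$ and $b'$ are points of $M/y$, so $\lambda_{M/y}(\{b,b'\})\le1$. This puts $b'$ in the hull of $b$. That contradiction proves the first assertion of (iii). The other two follow from Lemma~\ref{rules}(i), since $\sqcap(X,y)=0$ and $\sqcap(X,Y)=1$.
\end{proof}

\begin{lemma}
\label{types}
Either $|Y|=2$ and both elements of $Y$ are skew to $X$, or at most one of the following fails for each pair consisting of an element $b$ of $Y$ with $\sqcap(X,b)=1$ and an element $y$ of $Y-b$, such an element $b$ existing:
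\[
\sqcap(X,y)=0,\qquad\sqcap(X,y)=1.
\]
In the latter case, for every such $b$ and $y$, the following hold.
\begin{itemize}
\item[(i)] If $\sqcap(X,y)=0$, then $b$ is the only representative for the contraction of $y$, and $\sqcap(y,b)=\sqcap(y,X\cup b)=\sqcap(Y-b,X\cup b)\ge1$.
\item[(ii)] $(y,\baba,(Y-y)\cup e)$ is a minimal block.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose every element of $Y$ is skew to $X$. By Lemma~\ref{contract}(iii), there is an element $b$ with $\sqcap(X,Y-b)=0$. Applying the same result with $y=b$ gives an element $a\ne b$ with $\sqcap(X,Y-a)=0$. If $y\in Y-\{a,b\}$, then every pair in $Y$ containing $y$ lies in $Y-a$ or $Y-b$ and so is skew to $X$. This contradicts Lemma~\ref{contract}(iii). Thus $Y=\{a,b\}$.

Otherwise $Y$ has an element $b$ with $\sqcap(X,b)=1$. Take $y$ in $Y-b$. Certainly $\sqcap(X,y)\in\{0,1\}$, and $\sqcap(X,y\mid b)=0$.

Suppose $\sqcap(X,y)=0$. By Lemma~\ref{contract}(iii), the representative must be $b$, and $\sqcap(Y-b,X\cup b)=\sqcap(y,X\cup b)=\sqcap(y,b)$. This number is $\lambda_{M\ba e}(Y-b)$, so it is positive, and (i) holds.

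If instead $\sqcap(X,y)=1$, then $\sqcap(y,b)\ge1$ by Lemma~\ref{rules}(ii). So $\sqcap(y,b)\ge1$ in both cases, and Lemma~\ref{absorb} gives $\lambda_{M\ba y}(b)\ge2$. Now $b$ is a representative for the deletion of $y$, and its hull in $M\baba y$ is not $\{b\}$. Thus (ii) follows from Lemma~\ref{step}.
\end{proof}

\begin{lemma}
\label{sizetwo}
$|Y|=2$ and both elements of $Y$ are skew to $X$.
\end{lemma}

\begin{proof}
Assume not, and let $Z=Y\cup e$. By Lemma~\ref{types}, $Y$ has an element $b$ with $\sqcap(X,b)=1$, and $(x,\baba,Z-x)$ is a minimal block for every $x$ in $Z-b$. Each of these blocks has the same set $X$, so the lemmas of this section apply to each of them with this $X$. In particular, $\sqcap(X,z)\le1$ for all $z$ in $Z$.

\begin{sublemma}
\label{onlyb}
Every element of $Z-b$ is skew to $X$.
\end{sublemma}

Suppose that $\sqcap(X,b')=1$ for some $b'$ in $Z-b$. Take $x$ in $Z-\{b,b'\}$ and apply Lemma~\ref{types}(ii) to the block $(x,\baba,Z-x)$, with $b'$ in place of $b$. We see that $(b,\baba,Z-b)$ is also a minimal block. Thus $\sqcap(X,Z-x)=1$ for every $x$ in $Z$.

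Assume that some $y$ in $Z$ is skew to $X$. Applying Lemmas~\ref{types}(i) and \ref{contract}(i) to $(b',\baba,Z-b')$ gives $\sqcap^*(b,y)=0$. But $Z-\{b,y\}$ contains $b'$, so, by Lemma~\ref{rules}(iii),
\[
\sqcap^*(b,y)\ge\sqcap(b,X\mid Z-b)-\sqcap(b,X\mid Z-\{b,y\})=(\lambda(X)-1)-0\ge1.
\]
Hence no element of $Z$ is skew to $X$, and so $Z$ is a series set with $s=1$.

Consider a series compression on $Z$ that removes $w$, and take distinct $x$ and $z$ in $Z-w$. By \eqref{first} and \eqref{second}, its compactified restriction to $X\cup z$ is $(M|(X\cup z))^\flat$ or $(M|(X\cup\{z,w\}))\circ\{z,w\}$. By Lemma~\ref{twosum}, each of these is $(M\baba x)\circ(Z-x)$, which has an $N$-minor. By Lemma~\ref{serprops}(iii), outcome (ii) of Theorem~\ref{mainc} holds. This contradiction proves~\ref{onlyb}.

Let $W=Z-b$ and $s=r(b)-1$. For distinct $x$ and $y$ in $W$, apply Lemmas~\ref{types}(i) and \ref{contract}(i) to $(x,\baba,Z-x)$ to get
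\[
\sqcap(W-x,X\cup b)=\sqcap(y,X\cup b)=\sqcap(y,b)=s\ge1.
\]
Thus $\sqcap(S,E-W)=s$ for every non-empty proper subset $S$ of $W$. Also
\[
\lambda(W)-s=\sqcap(e,X\cup b\mid W-e)\ge\sqcap(e,X\mid Y)=\lambda(X)-1\ge1.
\]
By Lemma~\ref{twosum}, $M\baba W$ has an $N$-minor. By \eqref{first} and \eqref{second}, if $W$ were a series set, then every series compression on it would have $M\baba W$ as a c-minor. Hence $W$ is not a series set, and so $W=\{y,e\}$ for some $y$.

By Lemma~\ref{rules}(v), $\sqcap(e,y)<\lambda_{M\ba y}(e)=s=\sqcap(e,b)$. So $\sqcap(e,b\mid y)\ge1$ by Lemma~\ref{rules}(ii). In other words, $e$ spans the point $b$ in $M/y$.

Take $A$ and $V$ as in Lemma~\ref{contract}(ii). As $e\in A$, we have
\[
\lambda(V)=\lambda_{M/y}(A\cup b)\le\lambda_{M/y}(A)=1,
\]
so $V$ consists of a point $w$. In the compact polymatroid $M/y$, the set $A$ spans $b$ and hence $w$. Therefore $r(\{b,w\}\mid y)=\lambda_{M/y}(A)=1$. Thus $b$ and $w$ are parallel points of $M/y$, and $N\cong(M/y)\circ A\cong U_{1,3}$. Also $\sqcap(w,y\mid b)=0$, so $b$ spans $w$ in $M$.

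Let $K=(M|\{w,b,y,e\})^\flat$. Each of $w$, $y$, and $e$ has positive local connectivity with $b$. Since $r(b\mid y)=1=r(b\mid e)$ and $w$ is skew to both $y$ and $e$, any two of $w$, $y$, and $e$ together span $b$. As $r(b)\ge2$, it follows that $K$ is $3$-connected. Moreover, $K/y\cong U_{1,3}$. Since $|E|\ge5$, this contradicts \eqref{max}.
\end{proof}

\section{Blocks of size two}
\label{pairs}

By Lemma~\ref{sizetwo} and duality, every block has a block of size two inside it. Blocks of size two are minimal, so the results of the last section apply to all of them. A \emph{triangle} is a set of three points of rank two, and a \emph{triad} is a triangle of $M^*$. As $M$ is $3$-connected, each element of a triangle is spanned by the other two.

\begin{lemma}
\label{two}
Let $(e,\baba,\{a,b\})$ be a block for $N_0$, let $X=E-\{e,a,b\}$, and let $t=\sqcap(a,b)$. Then $a$ and $b$ are both skew to $X$, while
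\[
r(a)=r(b)=t+1\quad\text{and}\quad r(\{a,b\})=\lambda(\{a,b\})=t+2.
\]
Moreover, one of the following holds.
\begin{itemize}
\item[(I)] $|E|=|E(N)|+2$, the set $\{e,a,b\}$ is a triad, and $X$ has distinct points $n_a$ and $n_b$ such that $(a,/,\{e,n_a\})$ and $(b,/,\{e,n_b\})$ are blocks.
\item[(II)] $N\cong U_{1,3}$, and $E(N_0)\cap X$ contains a point $w$ of $M$ that is spanned both by $\{a,b\}$ and by $Q=X-w$. Also $\lambda_{M\ba e}(Q)=1$, and $(\{b\},\{w\},Q\cup e)$ is a frame of $M/a$ for $N_b$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{sizetwo}, we can apply Lemma~\ref{contract} with $y=a$ and with $y=b$. Part (i) of that lemma gives the stated ranks and shows that $X\cup e$ spans $E$. Let $n_a$ and $n_b$ be the two elements $n'$ given by part (ii), and let $F=X-E(N_0)$. The two sets $A$ are $F\cup\{e,n_a\}$ and $F\cup\{e,n_b\}$, and $\lambda_{M\ba e}(F\cup n_a)=1=\lambda_{M\ba e}(F\cup n_b)$.

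Suppose first that $n_a\ne n_b$. Each of these elements lies in the set $V$ for the other, so both are points of $M$. Assume $F\ne\emptyset$. By uncrossing, both $F$ and $F\cup\{n_a,n_b\}$ have connectivity one in $M\ba e$. So $\lambda_{N_0}(\{n_a,n_b\})\le1$. Hence $|E(N)|=3$ and $X=F\cup\{n_a,n_b\}$. By Lemma~\ref{four}, $\lambda_{M\ba e}(F\cup\{a,b\})=1$, contradicting the fact that $\{a,b\}$ is a hull.

Thus $F=\emptyset$, so $|E|=|E(N)|+2$, and $(a,/,\{e,n_a\})$ and $(b,/,\{e,n_b\})$ are blocks. By the dual of the first paragraph, $r(e)=r(n_a)=1$. Therefore
\[
t+2=\lambda(\{a,b\})=\sqcap(\{a,b\},X)+\sqcap(\{a,b\},e\mid X)\le2,
\]
so $t=0$. Then $e$, $a$, and $b$ are points and $r(X)=r(E)-1$. So $\{e,a,b\}$ is a triad, and (I) holds.

Now suppose that $n_a=n_b$. Let $Q=F\cup n_a$, $A=Q\cup e$, and $V=X-Q$. Since $\lambda_{M/a}(A)=1$ and $\lambda_{M/a\ba e}(Q)\ge1$, we have $\sqcap(e,V\cup b\mid Q\cup a)=0$. As $a$ is skew to $X$, it follows that
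\[
\sqcap(A\cup a,V)=\sqcap(A,V\mid a)=\sqcap(Q,V\mid a)=\sqcap(Q,V).
\]
Since $A\cup V$ spans $a$,
\[
r(a\mid A)=\sqcap(a,V\mid A)=\sqcap(A\cup a,V)-\sqcap(A,V)\le0.
\]
So $A$ spans $a$ and, by symmetry, $b$. Hence
\[
\lambda(V)=\sqcap(A\cup a,V)=\sqcap(Q,V)\le\lambda_{M\ba e}(Q)=1.
\]
Thus $V$ consists of a point $w$ that is spanned by $Q$. As $A$ spans $\{b,w\}$, we have $r(\{b,w\}\mid a)=\lambda_{M/a}(A)=1$. Therefore $\{a,b\}$ spans $w$, and $N\cong(M/a)\circ A\cong U_{1,3}$. So (II) holds.
\end{proof}

We say that a block of size two has \emph{type} I or II according to the outcome of Lemma~\ref{two} or its dual. A block of type II that arises from a contraction has $N\cong U_{2,3}$. The next proof uses the familiar argument that a fan which closes up is almost the whole ground set; compare~\cite[Sections~3 and~7]{osw}.

\begin{lemma}
\label{fan}
Some block of size two has type {\rm II}.
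\end{lemma}

\begin{proof}
Assume that all have type I. Start with a block $(x_2,\dagger,\{x_1,x_3\})$. Given a block $(x_i,\dagger_i,\{x_{i-1},x_{i+1}\})$, Lemma~\ref{two}(I) or its dual supplies a block $(x_{i+1},\dagger_{i+1},\{x_i,x_{i+2}\})$ that uses the opposite operation. This gives an infinite sequence of points in which any four consecutive terms are distinct, and in which the consecutive triples are alternately triangles and triads.

Let $m$ be the largest integer for which $x_1,\dots,x_m$ are distinct, and let $U_i=\{x_1,\dots,x_i\}$. For $i\le m$,
\[
\lambda(U_i)-\lambda(U_{i-1})=r(x_i\mid U_{i-1})+r^*(x_i\mid U_{i-1})-1.
\]
This is at most zero when $i\ge3$. It is $-1$ when $i=m$, because $x_{m+1}\in U_{m-1}$ and so $U_m$ contains both a triangle and a triad through $x_m$. As $\lambda(U_2)\le2$, we get $\lambda(U_m)\le1$. So $E-U_m$ is empty or consists of a point. Hence $M$ is a matroid; a contradiction.
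\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainc}]
By Lemma~\ref{fan} and duality, we may assume that $N\cong U_{1,3}$. If some block of size two has type I, then $E$ consists of five points, so $M$ is a matroid; a contradiction. Thus every block of size two has type II and arises from a deletion. Let $(e,\baba,\{a,b\})$ be any such block. Take $t$, $w$, and $Q$ as in Lemma~\ref{two}, and let $T=\{a,b,w\}$. Every two elements of $T$ span $T$, and $r(T)=t+2$. So $M|T$ is compact and $3$-connected.

If $|Q|=1$, then $(a,/,Q\cup e)$ is a block of size two that arises from a contraction. So $|Q|\ge2$. As $Q\cup a$ spans $T$, we have $\lambda_{M\ba e}(Q\cup a)=r(\{b,w\})\ge2$. Hence $(e,\baba,Q)$ is a block for $N_b$. Take a block $(e',\baba,\{a',b'\})$ inside it. Then $T$ is contained in
\[
X'=E-\{e',a',b'\},
\]
and the point $w'$ that Lemma~\ref{two}(II) gives for this block lies in $\{b,w\}$.

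As $a'$ is skew to $X'$, each subset of $X'$ has the same rank and connectivity in $M/a'$ as in $M$. By Lemma~\ref{frame}, $M/a'$ is connected. Apply Lemma~\ref{core} to $M/a'$ and $M|T$, obtaining $K$, and let $P_x$ be the part containing the element $x$ of $T$. Since $T-x$ spans $x$, if $|P_x|>1$, then $x$ is a point and merging $P_x$ amounts to deleting $P_x-x$. Thus $K|T=M|T$.

We show next that $E(K)=T$. Assume that $L=E(K)-T$ is non-empty. Then $\lambda_K(\{a,b\})=t+2$. For $t=0$, this holds because $K$ is $3$-connected; for $t\ge1$, it holds because $P_a$ and $P_b$ are singletons. So $L\cup w$ spans $K$. If neither $L\cup a$ nor $L\cup b$ spans $w$, then both have rank $r(K)-1=r(L)$. In that case, $L$ spans $a$ and $b$, and hence $w$, which is absurd.

By symmetry, we may assume that $L\cup a$ spans $w$. In $K/a$, the elements $b$ and $w$ are parallel points spanned by $L$. Hence $\lambda_{K/a}(L)=1$ and $(K/a)\circ L\cong U_{1,3}$. So $K$ has an $N$-minor, contradicting \eqref{max}. We conclude that $E(K)=T$, that is, $(P_a,P_b,P_w)$ is a partition of $E-a'$.

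If $t\ge1$, then $t+2=\lambda_{M/a'}(\{a,b\})=\lambda_{M/a'}(P_w)=1$, which is impossible. So $t=0$ and $T$ is a triangle. Since our first block was an arbitrary block of size two, $a'$ and $b'$ are also points.

Write $T=\{t_1,t_2,t_3\}$ with $t_2=w'$, and write $P_i$ for $P_{t_i}$. Each $P_i$ has connectivity one in $M/a'$. In $M/a'$, the point $b'$ is parallel to $t_2$. So $b'\in P_2$, since otherwise the part containing $b'$ would span $T$ and have connectivity at least two. If $e'\in P_2$, then $P_1\cup P_3$ is a subset of $X'$ of connectivity one; a contradiction. So we may assume that $e'\in P_1$.

Now $P_3$ and $P_2-b'$ are subsets of $X'$. Both have connectivity one in $M/a'$, the second because $\{t_1,t_3\}$ spans $b'$ there. Hence $P_3=\{t_3\}$ and $P_2=\{t_2,b'\}$. Let
\[
R=P_1-t_1=E-(T\cup\{a',b'\}).
\]
As $\{t_2,t_3\}$ spans $t_1$, we have $\lambda_{M/a'}(R)=1$. By symmetry, $\lambda_{M/b'}(R)=1$. Moreover, $\sqcap(R\cup t_1,\{t_2,t_3\}\mid a')=1=\sqcap(t_1,\{t_2,t_3\}\mid a')$. Therefore
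\[
\sqcap(R,t_1\mid a')=\sqcap(R,T\mid a')=\lambda_{M/a'}(R)=1,
\]
so $R\cup a'$ spans $t_1$.

We now have $\lambda(R)=1+\sqcap(R,a')=1+\sqcap(R,b')\le2$. If $\lambda(R)=2$, then $R$ spans $a'$ and $b'$, and hence $t_2$ and $t_1$. This gives $\lambda(R)\ge r(\{t_1,t_2,a'\})=3$; a contradiction. So $\lambda(R)=1$, and $R$ consists of a single point. Every element of $M$ is now a point, so $M$ is a matroid. This final contradiction completes the proof of Theorem~\ref{mainc}, and hence that of Theorem~\ref{main}.
\end{proof}

\end{document}
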